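\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\numberwithin{figure}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\nul}{null}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\xist}{\xi_{\mathrm{st}}}
\newcommand{\bL}{\boldsymbol{L}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bB}{\boldsymbol{B}}
\newcommand{\bK}{\boldsymbol{K}}
\newcommand{\bX}{\boldsymbol{X}}
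\newcommand{\lc}{\mathsf{l}}
\newcommand{\rc}{\mathsf{r}}
\newcommand{\xc}{\mathsf{x}}
\newcommand{\mC}{\mathsf{C}}
\newcommand{\mT}{\mathsf{T}}
\newcommand{\mD}{\mathsf{D}}
\newcommand{\mZ}{\mathsf{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\eye}[3]{\draw[#3] (#1-1,#2) to[out=0,in=180] (#1,#2+.35) to[out=0,in=180] (#1+1,#2) to[out=180,in=0] (#1,#2-.95) to[out=180,in=0] (#1-1,#2);}
\newcommand{\lens}[2]{\draw (-1,0) to[out=0,in=180] (0,#1) to[out=0,in=180] (1,0) to[out=180,in=0] (0,#2) to[out=180,in=0] (-1,0);}
\newcommand{\bdry}{\draw (-1,.1) to[out=0,in=180] (0,.75) to[out=0,in=180] (1.15,0) to[out=180,in=0] (0,-.75) to[out=180,in=0] (-1,-.1) to[out=0,in=180] (0,-.25) to[out=0,in=180] (.65,0) to[out=180,in=0] (0,.25) to[out=180,in=0] (-1,.1);}

\title{A contact Kirby calculus with four local moves}
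\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kegel, Stenhede and V\'ertesi recently found a complete set of moves for contact $(\pm1)$-surgery diagrams. It contains infinite families of moves that run along entire components, and they asked for a simpler one.

We show that, besides Legendrian isotopy, four local moves suffice. Each exchanges two fixed tangles in a rectangle of the front projection, and at most four strands pass through the rectangle. We also show that no complete set of local moves has fewer than four elements. Two of our moves add a split diagram of the standard tight $3$-sphere and play the role of blow-ups.

The proof uses the contact light bulb trick to shrink the support of a move. Along the way we classify the diagrams of a given contact manifold up to handle slides and cancelling pairs: the signature and the signed number of components are complete invariants.
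\end{abstract}

\maketitle

\section{Introduction}

By the work of Lickorish and Wallace~\cite{Lic62,Wal60}, framed links in $S^3$ present all closed, connected, oriented $3$-manifolds. There are several ways to say when two links present the same one. Kirby~\cite{Kir78} uses split blow-ups and handle slides, which are not local. Fenn and Rourke~\cite{FR79} use local moves, but infinitely many. Martelli~\cite{Mar12} showed that finitely many local moves are enough.

In contact topology, framed links are replaced by Legendrian links in $(S^3,\xist)$ with contact surgery coefficients $(\pm1)$. Ding and Geiges proved that these present all closed, connected contact $3$-manifolds~\cite{DG04}, and they introduced cancelling pairs and contact handle slides~\cite{DG01,DG09}. Avdek~\cite{Avd13} deduced from the Giroux correspondence that any two presentations of a contact manifold are connected by ribbon moves, which encode arbitrary relations between Dehn twists. Using a presentation of the mapping class group due to Gervais~\cite{Ger96}, Kegel, Stenhede and V\'ertesi~\cite{KSV26} reduced these to cancelling pairs, two kinds of handle slides, a lantern move and a chain move.

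None of the moves in their list is local. A cancelling pair can be inserted along any Legendrian knot, a handle slide follows a whole component, and any number of strands may pass through the holes of the handlebodies that support the lantern and chain moves. Question~1.3 of~\cite{KSV26} asks for a simpler complete set, for instance one that is finite, has fewer types of moves, or is more local. The following theorem provides one.

\begin{theorem}[Local contact Kirby theorem]\label{thm:main}
The contact manifolds presented by two contact surgery diagrams are contactomorphic exactly when the diagrams can be connected by planar isotopies, Legendrian Reidemeister moves, and the following four local moves, used in either direction:
\begin{itemize}
\item the pair move $\mC$,
\item the twist move $\mT$,
\item the insertion of a split copy of the link $\bB_1$, and
\item the insertion of a split copy of the link $\bB_2$.
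\end{itemize}
\end{theorem}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=.95]
\node at (-.8,0) {$\mC$};
\foreach \t in {-.06,.06}{\draw (0,\t)--(2.6,\t); \draw (4,\t)--(7,\t);}
\node at (3.3,0) {$\leftrightarrow$};
\eye{5.5}{.62}{red}
\eye{5.5}{.44}{blue}
\node[red] at (6.75,.72) {$+$};
\node[blue] at (6.75,.38) {$-$};
\begin{scope}[yshift=-2.4cm]
\node at (-.8,.3) {$\mT$};
\foreach \t in {-.08,0,.08}{\draw (0,\t)--(2.6,\t);}
\draw[blue] (0,1.15)--(2.6,1.15);
\eye{1.3}{.5}{red}
\node[red] at (2.5,.55) {$+$};
\node at (3.3,.3) {$\leftrightarrow$};
\eye{5.3}{.5}{red}
\node[red] at (4.1,.55) {$+$};
\draw[blue] (4,1.15)--(6.3,1.15) to[out=0,in=180] (7.3,-.45) to[out=0,in=180] (8.3,1.15)--(11,1.15);
\foreach \t in {-.08,0,.08}{\draw (4,\t)--(8.5,\t) to[out=0,in=180] (9.7,\t-.3) to[out=180,in=0] (8.7,\t-.65) to[out=0,in=180] (9.6,\t-.9) to[out=0,in=180] (11,\t);}
\end{scope}
\end{tikzpicture}
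\caption{The pair move and the twist move. No other strands meet the pictures. Unlabelled strands carry any coefficients and may be joined in any way outside.}\label{fig:moves}
\end{figure}

\subsection{The local contact Kirby moves}\label{sec:moves}
Here is a description of the four moves. The first two are drawn in Figure~\ref{fig:moves} and written as words in~\eqref{eq:moves}.
\begin{itemize}
\item The \emph{pair move} inserts a cancelling pair of standard meridians around two parallel strands. The upper meridian has coefficient $(+1)$.
\item The \emph{twist move} applies to three parallel strands encircled by a standard meridian with coefficient $(+1)$. A fourth strand is hooked around the three, and the three acquire a common zigzag.
\item To obtain $\bB_1$, take three vertical translates of a once-stabilized standard unknot. Give the top one the coefficient $(+1)$. Add to the other two a common zigzag of the same sign as the first, and give them the coefficient $(-1)$.
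\item To obtain $\bB_2$, let $s_1,\dots,s_4$ be the graphs of $z=(5-2i)(1-y^2)^2$ over $[-1,1]$, for $i=1,\dots,4$. Joining their ends by small cusps gives the five fronts in Figure~\ref{fig:five}. Superimpose the fourteen fronts
\[
\fa,\fb,\fc,\ \fa,\fb,\fc,\ \fa,\fb,\fc,\ \fa,\fb,\fc,\ \fd_1,\fd_2,
\]
each shifted slightly higher than the one before. The first twelve get the coefficient $(-1)$ and the last two get $(+1)$.
\end{itemize}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=.95]
\begin{scope}\lens{.75}{.25}\node at (0,-1.1) {$\fa$};\end{scope}
\begin{scope}[xshift=2.7cm]\lens{.25}{-.25}\node at (0,-1.1) {$\fb$};\end{scope}
\begin{scope}[xshift=5.4cm]\lens{-.25}{-.75}\node at (0,-1.1) {$\fc$};\end{scope}
\begin{scope}[xshift=8.1cm]\bdry\node at (0,-1.1) {$\fd_1$};\end{scope}
\begin{scope}[xshift=11cm,xscale=-1]\bdry\node at (0,-1.1) {$\fd_2$};\end{scope}
\end{tikzpicture}
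\caption{The fronts $\fa=s_1\cup s_2$, $\fb=s_2\cup s_3$ and $\fc=s_3\cup s_4$. The front $\fd_1$ joins $s_1,s_2$ and $s_3,s_4$ on the left, and $s_2,s_3$ and $s_1,s_4$ on the right. Its mirror image is $\fd_2$.}\label{fig:five}
\end{figure}

The ingredients of these moves are known. The twist move combines Gompf's move~6~\cite{Gom98} with the contact Rolfsen twist, both studied in surgery diagrams by Ding and Geiges~\cite{DG09,DG10}. The link $\bB_1$ is a contact $(+3)$-surgery on an unknot, of the kind that occurs in the lantern destabilization of Lisca and Stipsicz~\cite{LS11}. The link $\bB_2$ encodes a chain relation, as in~\cite{Avd13,KSV26}. What is new is that these four moves generate all others.

\subsection{The number of local moves}
By a \emph{local move} we mean a pair of Legendrian tangles, drawn in a rectangle, with the following properties. Their closed components carry coefficients $(\pm1)$, their arcs join the same pairs of endpoints, and exchanging the two tangles inside any contact surgery diagram preserves the contactomorphism type. A set of local moves is \emph{complete} if, together with Legendrian isotopy, it connects any two diagrams of the same contact manifold.

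\begin{theorem}[Minimality]\label{thm:min}
Every complete set of local moves has at least four elements.
\end{theorem}

There is no restriction here on the size of the tangles, and the bound holds already for diagrams of $(S^3,\xist)$. So the number of moves in Theorem~\ref{thm:main} is optimal. We do not know whether the number of strands is.

\begin{question}
Is there a finite complete set of local moves, each with at most three arcs?
\end{question}

\subsection{Diagrams up to handle slides and cancelling pairs}
For a contact surgery link $\bL$, let $n_\pm(\bL)$ be the number of components with coefficient $(\pm1)$, let $e=n_--n_+$, and let $\sigma(\bL)$ be the signature of the linking matrix. Handle slides and cancelling pairs preserve $e$ and $\sigma$, which is why these two moves do not suffice~\cite[Section~16]{KSV26}. There is no further obstruction.

\begin{theorem}[Classification up to handle slides and cancelling pairs]\label{thm:class}
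Two diagrams of a contact manifold $(M,\xi)$ are related by Legendrian isotopies, contact handle slides and cancelling pairs if and only if they have the same $e$ and the same $\sigma$. The pairs $(e,\sigma)$ realized by diagrams of $(M,\xi)$ form a coset of
\[
\Gamma=\{(a,b)\in\Z^2 : a+b\equiv0 \bmod 4\}.
\]
\end{theorem}

The closest earlier result is due to Auroux~\cite[Theorem~6.1]{Aur15}. There, Stein fillings of one contact manifold with equal Euler characteristics and signatures become equivalent after the same Weinstein handles are attached to both. The last step in our proof of Theorem~\ref{thm:class} is the same count of relations as in his.

\subsection{Blow-ups and blow-downs}
A single contact $(\pm1)$-surgery on an unknot cannot serve as a blow-up; see~\cite{Keg18} and the discussion in~\cite{KSV26}. Other integral contact surgeries on unknots were examined as candidates in~\cite{Keg18,DK24}. If a blow-up may have several components, Kirby's theorem holds in its original form. Let $\bB_0$ be the cancelling pair along the standard unknot.

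\begin{corollary}[Contact blow-ups]\label{cor:kirby}
Any two diagrams of a contact manifold are related by Legendrian isotopies, contact handle slides, and insertions and removals of split copies of $\bB_0$, $\bB_1$ and $\bB_2$. No two diagrams of $(S^3,\xist)$ can replace these three.
\end{corollary}

\subsection{Legendrian knots in surgery diagrams}
A Legendrian link in a contact manifold is presented by adding components without coefficient to a surgery diagram. The calculus for such diagrams in~\cite[Theorem~1.6]{KSV26} has one more infinite family of moves. Ours needs no addition.

\begin{theorem}[Local contact Kirby theorem for Legendrian links]\label{thm:links}
Two diagrams present Legendrian links that correspond under a contactomorphism if and only if they are connected by the moves of Theorem~\ref{thm:main}, where the arcs in $\mC$ and $\mT$ may also belong to components without coefficient.
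\end{theorem}

\subsection{Proof strategy}
The argument has two independent parts. In Section~\ref{sec:sphere} we show that, up to handle slides and cancelling pairs, two diagrams of the same manifold differ by a split diagram of $(S^3,\xist)$. The classes of such diagrams form an abelian group. The theorem of~\cite{KSV26} identifies this group with $\Gamma$, and $\bB_1,\bB_2$ are a basis. This is the only place where the Giroux correspondence enters.

In Sections~\ref{sec:bulb} and~\ref{sec:local} we derive all handle slides and cancelling pairs from the local moves. Both operations involve at most two strands running along some knot $K$. A pair move places these strands, together with one auxiliary strand, inside a $(+1)$-meridian. The light bulb trick then lets us reroute the three strands at will. We reroute them so that the auxiliary strand takes the place of $K$ and the original strands run along a small unknot, where the operation is local. Auxiliary Hopf links are also the main tool in Martelli's proof of the smooth theorem.

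Theorem~\ref{thm:min} is proved in Section~\ref{sec:min} with an invariant that takes values in $\Z^3\oplus\Z/2$.

\subsection*{Conventions}
Contact structures are positive and cooriented, and contactomorphisms respect coorientations. We use $\xist=\ker(dz+x\,dy)$ and draw fronts in the $(y,z)$-plane. Fronts of Legendrian isotopic links differ by planar isotopies and Reidemeister moves~\cite{Swi92}, so we do not distinguish between links and diagrams. We write $K^\pm$ for a knot with coefficient $(\pm1)$, $S^3(\bL)$ for the surgered contact manifold, and $\sqcup$ for split union. Components without coefficient are allowed throughout, except in Section~\ref{sec:min}. A \emph{sphere diagram} is a surgery link $\bY$ with $S^3(\bY)\cong(S^3,\xist)$. Our general reference is~\cite{Gei08}.

\section{Fronts, cables and meridians}\label{sec:fronts}

We write the front of a tangle as a word, read from left to right, with strands numbered from the top. The letter $\lc_i$ is a left cusp whose branches become the strands $i$ and $i+1$. The letter $\rc_i$ is a right cusp joining these strands, and $\xc_i$ is a crossing between them. The left-right mirror image of a word $w$ is denoted by $\overline w$.

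An equality of words means Legendrian isotopy relative to the boundary. Letters that involve different strands commute after renumbering; for example $\lc_1\lc_1=\lc_1\lc_3$ and $\lc_2\xc_1\lc_1=\lc_1\lc_4\xc_3$. The Reidemeister moves are
\begin{gather*}
\text{(I)}\quad \lc_{i+1}\xc_i\rc_{i+1}=1=\lc_i\xc_{i+1}\rc_i,\qquad
\text{(II)}\quad \lc_{i+1}\xc_i\xc_{i+1}=\lc_i,\quad \lc_i\xc_{i+1}\xc_i=\lc_{i+1},\\
\text{(III)}\quad \xc_i\xc_{i+1}\xc_i=\xc_{i+1}\xc_i\xc_{i+1},
\end{gather*}
together with the mirror images of (II). The map $(x,y,z)\mapsto(-x,-y,z)$ is contact isotopic to the identity. Hence every diagram is Legendrian isotopic to its mirror image, and whenever a move is allowed, so is its mirror image.

The \emph{$n$-copy} of a Legendrian curve consists of $n$ nearby vertical translates. We also call it a \emph{cable} and often treat it as a single strand. Legendrian isotopies extend to ambient contact isotopies, so identities between words remain true when strands are replaced by cables. For the same reason, a tangle contained in a thin neighborhood of a strand can be slid along that strand. This applies to the zigzag $\lc_2\rc_1$, and to the \emph{meridians} of the $i$-th strand,
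\[
M_i=\lc_i\xc_{i+1}\xc_{i+1}\rc_i,\qquad M_i'=\lc_{i+1}\xc_i\xc_i\rc_{i+1}.
\]

\begin{lemma}\label{lem:words}\hfill
\begin{enumerate}
\item The meridians $M_1$ and $M_1'$ are Legendrian isotopic.
\item The $2$-copy of $M_1$ is $\lc_1\xc_2\cdot(\lc_1\xc_2\xc_3\xc_3\xc_2\rc_1)\cdot\xc_2\rc_1$, where the bracket is the upper copy. Thus the upper copy is a meridian of the cable formed by the given strand and the top arc of the lower copy.
\item The tangle $\lc_1\xc_1\xc_1$ is the double stabilization $S_+S_-$ of $\lc_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Using (I), (III) and (I) in turn,
\[
M_1=\lc_1\xc_2(\lc_4\xc_3\rc_4)\xc_2\rc_1=\lc_1\lc_4\xc_3\xc_2\xc_3\rc_4\rc_1=\lc_2\xc_1(\lc_1\xc_2\rc_1)\xc_1\rc_2=M_1'.
\]
For (2), the left half of the $2$-copy is $\lc_1\lc_3\xc_2\xc_4\xc_3=\lc_1\xc_2\lc_1\xc_2\xc_3$, and the right half is its mirror image.

For (3), the moves (II) and (I) give $\lc_1\lc_2\rc_1=\lc_1\lc_3\xc_2\xc_3\rc_1=\lc_1(\lc_1\xc_2\rc_1)\xc_1=\lc_1\xc_1$. So each crossing next to the cusp is a stabilization. The two signs are opposite because $\lc_1\xc_1\xc_1$ and $\lc_1$ are homotopic through Legendrian immersions.
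\end{proof}

Let $b$ be an $n$-copy, counted as one strand, and let $j$ be a single strand above it. We consider the following moves.
\begin{equation}\label{eq:moves}
\begin{aligned}
\mC_n&\text{ on } b: & 1&\ \leftrightarrow\ \text{the $2$-copy of $M_1$, with upper copy $(+1)$ and lower copy $(-1)$},\\
\mZ_n&\text{ on } b: & M_1^+&\ \leftrightarrow\ M_1^+\,\lc_2\rc_1,\\
\mD_n&\text{ on } (j,b): & M_2^+&\ \leftrightarrow\ M_2^+\,\xc_1\xc_1,\\
\mT_n&\text{ on } (j,b): & M_2^+&\ \leftrightarrow\ M_2^+\,\xc_1\xc_1\,\lc_3\rc_2.
\end{aligned}
\end{equation}
The moves of Theorem~\ref{thm:main} are $\mC=\mC_2$ and $\mT=\mT_3$. We call the change $1\leftrightarrow\xc_1\xc_1$ a \emph{dip}.

A generic homotopy of Legendrian immersions has finitely many double points. At each of them two strands $j$ and $b$ with distinct tangent lines pass through each other. The links just before and after are the \emph{upper} and the \emph{lower resolution}, obtained by pushing $j$ off $b$ in the positive or negative Reeb direction. Exchanging the names of $j$ and $b$ exchanges the two resolutions.

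\begin{lemma}\label{lem:double}
Choose coordinates near a double point with contact form $dz-p\,dq$ and $b=\{p=z=0\}$. After a Legendrian isotopy of $j$ near the double point that creates no other intersections, $j$ is given there by $z=q^2/2$, $p=q$. In particular, the upper and lower resolutions are the two sides $1$ and $\xc_1\xc_1$ of a dip.
\end{lemma}

\begin{proof}
As $j$ is not tangent to $b$, it has the form $q=g(p)$, $z=\int_0^p s\,g'(s)\,ds$. Deform $g$ linearly to $g(p)=p$ on a very short interval around $0$. On each side of this interval, restore the value of the integral by a small bump. The arc remains a graph over the $p$-axis, so it stays embedded and meets $b$ only at $p=0$.
\end{proof}

\section{Contact surgery and handle slides}\label{sec:slides}

We use a model of contact surgery as in~\cite{Avd23}. Identify a neighborhood of a Legendrian knot $K$ with a neighborhood of the zero section in $(\R/\Z\times\R^2,\,dz-p\,dq)$, so that $\partial_z$ is the vertical direction. Fix small numbers $0<\eta<h$. Let $f(p)$ increase from $0$ to $1$, with $f'$ even and supported in $(-\eta,\eta)$. Then
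\[
\Phi(q,p,z)=\Bigl(q+f(p),\ p,\ z+\int_{-\eta}^p s\,f'(s)\,ds\Bigr)
\]
preserves the contact form and is the identity for $|p|\ge\eta$.

Let $N^*=\{|p|\le\eta,\ |z|\le h\}$ and $\epsilon=\pm1$. On the complement of $N^*$, let $\Psi$ be equal to $\Phi^\epsilon$ below $N^*$ and to the identity elsewhere. Its image is the complement of a solid torus $N\supset K$. Contact $(\epsilon)$-surgery on $K$ removes $N$ and glues in $N^*$ by means of $\Psi$. The zero section of $N^*$ is the \emph{dual knot}.

\begin{definition}\label{def:slide}
Suppose that the part of a strand $j$ over $|p|\le\eta$ is a parabola $z=z_0+cq^2/2$, with $c>0$, lying above $N^*$. Lower this part until it lies below $N^*$, and apply $\Psi$. This operation and its inverse are the \emph{contact handle slides} of $j$ over $K^\epsilon$.
\end{definition}

A handle slide is a Legendrian isotopy in the surgered manifold. If $\epsilon=+1$, then $q+f(cq)$ is increasing, so no cusps appear. The new strand descends through $K$, follows a push-off $K'$ below $K$ once around, crosses itself and ascends again. In the front, the slide therefore adds $K'$ and inserts the word
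\begin{equation}\label{eq:slide}
\xc_1\xc_2\xc_1\quad\text{on the strands }(j,K,K').
\end{equation}
The two new positive crossings with $K$ confirm that the coefficient is $(+1)$. These are the handle slides of~\cite{DG09}; see also~\cite[Proposition~2.14]{CM19} and~\cite{CEK24}.

A \emph{cancelling pair} consists of a knot and a small vertical push-off with opposite coefficients. Surgery on it returns the original manifold, by a contactomorphism that is the identity outside a neighborhood of the annulus between the two knots~\cite{DG01}. We write $\bL\sim\bL'$ if two diagrams are related by Legendrian isotopies, handle slides and cancelling pairs.

The next lemma goes back to~\cite{DG09}. We prove it in the form we need.

\begin{lemma}\label{lem:isotopy}
Let $\Lambda_0$ and $\Lambda_1$ be Legendrian links in the exterior of a surgery link $\bY$ which are Legendrian isotopic in $S^3(\bY)$. Then $\bY\cup\Lambda_0$ and $\bY\cup\Lambda_1$ are related by Legendrian isotopies and handle slides over components of $\bY$.
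\end{lemma}

\begin{proof}
Cut off the contact vector field $p\,\partial_p+z\,\partial_z$ outside a neighborhood of each $N^*$. Its flow preserves the exterior of $\bY$, and it pushes into this exterior any compact set that misses the dual knots. So an isotopy that misses the dual knots can be replaced by one in the exterior.

A generic isotopy meets the dual knots in finitely many double points. By Lemma~\ref{lem:double}, we may assume that the two resolutions at such a point are $z=q^2/2\pm t$ near $q=0$, with $t$ as small as we like, and that they agree elsewhere. The flow for time $\log s$ turns these arcs into $z=sq^2/2\pm st$. Take $s$ large and $st=2h$. Then both resolutions lie in the exterior, one arc passing above $N^*$ and the other below, so they differ by a handle slide.
\end{proof}

\begin{lemma}\label{lem:dip}
Let $b$ be an $n$-copy with the meridian $M_2'$ on the strands $(j,b)$, carrying the coefficient $(+1)$. The handle slide~\eqref{eq:slide} of $j$ over the top of this meridian is, up to Legendrian isotopy, the move $\mD_n$.
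\end{lemma}

\begin{proof}
The left half of the $2$-copy of $M_2'$ is $w=\lc_3\lc_5\xc_4\xc_2\xc_3$. The slide produces $w\,\xc_1\xc_2\xc_1\,\overline w=(w\xc_2)\,\xc_1\,\overline{(w\xc_2)}$. By (III) and (II),
\[
w\xc_2=\lc_3\lc_3\xc_4\xc_3\xc_2\xc_3=\lc_3\lc_4\xc_2\xc_3=\lc_3\xc_2\lc_4\xc_3 .
\]
The result of the slide is therefore $\lc_3\xc_2\cdot(\lc_4\xc_3\xc_3\rc_4)\cdot\xc_1\xc_2\rc_3$. The bracket is the surgery curve and is a meridian of $b$. Move it to the left along $b$. What remains is
\[
\lc_3\xc_2\xc_1\xc_2\rc_3=\xc_1(\lc_3\xc_2\rc_3)\xc_1=\xc_1\xc_1.
\]
Lemma~\ref{lem:words}(1) converts the meridian into $M_2$.
\end{proof}

\begin{lemma}\label{lem:plus}
The relation $\sim$ is generated by Legendrian isotopies, handle slides over components with coefficient $(+1)$, and cancelling pairs whose upper component has coefficient $(+1)$.
\end{lemma}

\begin{proof}
The map $\Phi$ sends a vertical translate of the zero section to another one. So the push-offs above and below $K^+$ are isotopic in the surgered manifold. By Lemma~\ref{lem:isotopy}, slides over $K^+$ reverse the order of a cancelling pair, and both orders are available.

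Now let $j$ lie above $K^-$ as in Definition~\ref{def:slide}. Insert a cancelling pair parallel to $K$ above the vertex of $j$, so that the order from the top is $K_1^-,K_2^+,j,K^-$. Slide $j$ upwards over $K_2^+$. It becomes $\Phi^{-1}(j)$ and lies between $K_1$ and $K_2$. Cancel $K_2^+$ against $K^-$. We are left with $\Phi^{-1}(j)$ below $K_1^-$, which is the result of sliding $j$ over $K^-$.
\end{proof}

\section{Diagrams of the standard sphere}\label{sec:sphere}

We begin by showing that a sphere diagram can be pulled away from any link in its exterior. The links called $\Lambda$ in this section may carry coefficients on some of their components, and all maps are required to respect these.

\begin{lemma}\label{lem:split}
Let $\Lambda$ be a Legendrian link in the exterior of a sphere diagram $\bY$, and let $g\colon S^3(\bY)\to(S^3,\xist)$ be a contactomorphism. Then $\bY\cup\Lambda$ and $\bY\sqcup g(\Lambda)$ are related by Legendrian isotopies and handle slides.
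\end{lemma}

\begin{proof}
Let $\Lambda'$ be a scaled copy of $g(\Lambda)$ in a small Darboux ball in the exterior of $\bY$. By the contact disc theorem~\cite[Theorem~2.6.7]{Gei08}, the restriction of $g$ to this ball is contact isotopic to the inclusion. Hence $g(\Lambda')$ is isotopic to $g(\Lambda)$. So $\Lambda'$ and $\Lambda$ are isotopic in $S^3(\bY)$, and Lemma~\ref{lem:isotopy} applies.
\end{proof}

\begin{proposition}\label{prop:transfer}
For every contactomorphism $F\colon S^3(\bL_1)\to S^3(\bL_2)$ there is a sphere diagram $\bY$ with the following property. If $\Lambda_i$ lies in the exterior of $\bL_i$ and $F(\Lambda_1)$ is isotopic to $\Lambda_2$ in $S^3(\bL_2)$, then
\[
\bL_1\cup\Lambda_1\ \sim\ \bY\sqcup(\bL_2\cup\Lambda_2).
\]
\end{proposition}

\begin{proof}
Let $\bL_2'$ be an upward push-off of $\bL_2$ with the opposite coefficients. Let $\bL_2''$ be an upward push-off of $\bL_2'$ with the original coefficients. After changing $F$ by a contact isotopy, $\bK=F^{-1}(\bL_2')$ lies in the exterior of $\bL_1$. Put $\bY=\bL_1\cup\bK$. Then $F$ and cancellation give a contactomorphism
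\[
g\colon S^3(\bY)\to S^3(\bL_2\cup\bL_2')\to(S^3,\xist).
\]
Note that $\bY$ does not depend on the $\Lambda_i$.

Isotope $\Lambda_2$ in the complement of $\bL_2$ away from a standard neighborhood that contains both push-offs. Then isotope $F^{-1}(\Lambda_2)$, in the complement of $\bK$, to a link $\Lambda$ in the exterior of $\bL_1$. Let $\bK'$ be a small upward push-off of $\bK$ with the coefficients of $\bL_2$. By Lemma~\ref{lem:isotopy} and the insertion of cancelling pairs,
\[
\bL_1\cup\Lambda_1\ \sim\ \bL_1\cup\Lambda\ \sim\ \bY\cup\bK'\cup\Lambda .
\]
The link $g(\bK'\cup\Lambda)$ is isotopic to $\bL_2''\cup\Lambda_2$, and hence to $\bL_2\cup\Lambda_2$. Lemma~\ref{lem:split} finishes the proof.
\end{proof}

Let $\mathcal G$ be the set of sphere diagrams modulo $\sim$. Split union makes it a commutative monoid. It is a group, because Proposition~\ref{prop:transfer} with $\bL_1=\emptyset$ provides an inverse for any sphere diagram $\bL_2$. The invariants $e$ and $\sigma$ define a homomorphism $\mathcal G\to\Z^2$.

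To compute $\mathcal G$ we need two results from the literature. The first concerns surgery links whose components lie on successive vertical translates of the ribbon of a Legendrian graph, up to small perturbations. Such a link determines a product of Dehn twists of the ribbon, with a right-handed twist for each $(-1)$ and a left-handed twist for each $(+1)$. Surgery amounts to cutting along the ribbon and regluing by this product. So if two such links determine the same mapping class, the surgered manifolds are related by a contactomorphism that is the identity outside the thickened ribbon; see~\cite[Proposition~6.3]{Avd13} and its proof. Exchanging the two links is a \emph{ribbon move}. The second result is the following.

\begin{theorem}[{\cite[Theorem~1.1 and Section~16]{KSV26}}]\label{thm:KSV}
Any two diagrams of a contact manifold are connected by Legendrian isotopies, cancelling pairs, handle slides, and two further ribbon moves, the standard lantern move and the standard chain move. Each of these two exchanges a fixed pair of surgery links inside a fixed handlebody in $\R^3$ that misses the rest of the diagram. They change $(e,\sigma)$ by $\pm(1,-1)$ and $\pm(10,-6)$, respectively.
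\end{theorem}

The handle slides in this theorem are Legendrian isotopies in the surgered manifold. By Lemma~\ref{lem:isotopy} they are covered by Definition~\ref{def:slide}.

\begin{proposition}\label{prop:group}
The homomorphism $(e,\sigma)$ maps $\mathcal G$ isomorphically onto $\Gamma$.
\end{proposition}

\begin{proof}
Let $\bL_1,\bL_2$ be the two sides of the standard lantern move, and let $F$ be a contactomorphism as above that is the identity outside the handlebody. Proposition~\ref{prop:transfer} gives a single sphere diagram $\bY_{\mathrm{lan}}$ such that
\[
\bL_1\cup\Lambda\sim\bY_{\mathrm{lan}}\sqcup(\bL_2\cup\Lambda)
\]
for every link $\Lambda$ outside the handlebody. Define $\bY_{\mathrm{ch}}$ in the same way from the chain move.

By Theorem~\ref{thm:KSV}, every sphere diagram is connected to the empty one by moves that change its class in $\mathcal G$ by $0$, $\pm[\bY_{\mathrm{lan}}]$ or $\pm[\bY_{\mathrm{ch}}]$. So these two classes generate $\mathcal G$. Their images $\pm(1,-1)$ and $\pm(10,-6)$ form a basis of $\Gamma$.
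\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
If $\bL_1$ and $\bL_2$ present $(M,\xi)$, then $\bL_1\sim\bY\sqcup\bL_2$ for some sphere diagram $\bY$. So their invariants differ by $(e,\sigma)(\bY)\in\Gamma$. If this difference vanishes, then $\bY\sim\emptyset$ by Proposition~\ref{prop:group}, and $\bL_1\sim\bL_2$. Split unions with sphere diagrams realize the whole coset.
\end{proof}

\begin{lemma}\label{lem:B}
The links $\bB_1$ and $\bB_2$ are sphere diagrams with $(e,\sigma)=(1,-1)$ and $(10,-6)$, respectively. In particular, they form a basis of $\mathcal G$.
\end{lemma}

\begin{proof}
The linking matrix of $\bB_1$ is
\[
\begin{pmatrix}-1&-2&-2\\-2&-4&-3\\-2&-3&-4\end{pmatrix}\cong(-1)\oplus\begin{pmatrix}0&1\\1&0\end{pmatrix},
\]
which gives its invariants. Smoothly, contact $(+3)$-surgery on an unknot with $\tb=-2$ is $(+1)$-surgery on the unknot, so the manifold is $S^3$.

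To see that it is tight, stabilize the annular open book of $(S^3,\xist)$ twice at the same boundary component. The page becomes a disc with three holes, and the monodromy becomes $\tau_1\tau_2\tau_3$, where the index lists the holes enclosed by the twisting curve. The curves around $\{1,2\}$ and $\{1,2,3\}$ are the standard unknot stabilized once and twice with the same sign~\cite{Etn04}. After surgery the monodromy is
\[
\tau_{12}^{-1}\,\tau_1\tau_2\tau_3\,\tau_{123}^2=\tau_{13}\tau_{23}\tau_{123},
\]
by the lantern relation. So the contact structure is Stein fillable, and hence standard~\cite{Eli92}.

For $\bB_2$, consider the Legendrian graph with edges $s_1,\dots,s_4$. In the Lagrangian projection, the edges leave the two vertices in the same cyclic order. The ribbon is therefore a torus with two boundary components. Each of the five knots is obtained by rounding corners along disjoint arcs near the vertices, so it lies on a small perturbation of the ribbon; compare~\cite[Section~7]{KSV26}. The knots $\fd_1$ and $\fd_2$ always turn onto a cyclically adjacent edge, so they are parallel to the two boundary components. The knots $\fa,\fb,\fc$ form a chain that fills the ribbon. By the chain relation $(\tau_\fc\tau_\fb\tau_\fa)^4=\tau_{\fd_1}\tau_{\fd_2}$, a ribbon move turns $\bB_2$ into the empty link. Clearly $e(\bB_2)=10$.

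Let $\bX$ be the sublink of the first twelve components. Insert two nested cancelling pairs above it and apply Lemma~\ref{lem:split}. This gives $\bX\sim\bB_2\sqcup(\fd_1^-\cup\fd_2^-)$. The knots $\fd_i$ have $\tb=-2$. They are disjoint and homologous up to sign on the ribbon, so their linking number is $\pm2$. Thus $\sigma(\fd_1^-\cup\fd_2^-)=-2$.

With suitable orientations, the linking number of two components of $\bX$ is $-1$ for two copies of the same front, for $\fa$ and a higher copy of $\fb$, and for $\fb$ and a higher copy of $\fc$. It is $0$ otherwise. So the linking matrix is $-(W\otimes U+W^T\otimes U^T)$. Here $W$ is the $3\times3$ matrix with ones on the diagonal and superdiagonal, and $U$ is the $4\times 4$ matrix with ones on and above the diagonal. These are Seifert matrices for the singularities $A_3$ and $A_4$. We have thus found the intersection form of the Milnor fibre of $z_0^2+z_1^4+z_2^5$, which has signature $-8$~\cite{Bri66}; the same matrix occurs in~\cite[Section~15]{KSV26}. Hence $\sigma(\bB_2)=-6$.
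\end{proof}

\section{The light bulb trick}\label{sec:bulb}

Write $\bL\approx\bL'$ if two diagrams are related by Legendrian isotopies and the four moves of Theorem~\ref{thm:main}. We call a move \emph{available} if its two sides are $\approx$-equivalent in every diagram. Our first lemma is a version for cables of the contact light bulb trick of~\cite{Gom98,DG09,DG10}.

\begin{lemma}\label{lem:bulb}
Assume that $\mD_n$ and $\mZ_n$ are available. Let $\gamma_0$ and $\gamma_1$ be Legendrian arcs that agree near their endpoints. Suppose that $\bL_i$ consists of the $n$-copy of $\gamma_i$, a $(+1)$-meridian of this cable, and a remaining part that does not depend on $i$. Then $\bL_0\approx\bL_1$.
\end{lemma}

\begin{proof}
The move $\mZ_n$ stabilizes the arc. Applying it to $\gamma_0$ or to $\gamma_1$, we arrange that the two arcs have the same rotation number relative to their ends. By the $h$-principle for Legendrian immersions~\cite{EM02}, they are then joined by a homotopy $\gamma_t$ of Legendrian immersions that is stationary near the ends. For a generic homotopy, $\gamma_t$ meets itself or the remaining part in finitely many double points, all away from the endpoints. Between these moments, the cable and its meridian follow $\gamma_t$ by a Legendrian isotopy.

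At a double point with the remaining part, slide the meridian next to that point. By Lemma~\ref{lem:double}, the passage is a dip of one strand through the cable, so it is the move $\mD_n$. At a double point of $\gamma_t$ with itself, $n$ parallel strands dip through the cable. We dip them one at a time, starting with the lowest, and each time move the meridian into the dip just created. This uses $\mD_n$ exactly $n$ times.
\end{proof}

\begin{lemma}\label{lem:one}
The moves $\mC_0$, $\mZ_1$ and $\mD_1$ are available.
\end{lemma}

\begin{proof}
Insert a copy of $\bB_1$, and apply $\mC_2$ to the two strands next to one of its cusps. Retract the cusp through the new pair and remove $\bB_1$. This creates a split copy of $\bB_0$, which is the move $\mC_0$.

Next let $b$ be a single strand with a $(+1)$-meridian. A Reidemeister move (I) in a thin neighborhood of $b$ produces a segment with three parallel strands, which we slide through the meridian. Apply $\mT_3$ to this segment, and undo the Reidemeister move along the modified strand. This shows that $\mT_1$ is available, and so is its mirror image. By Lemma~\ref{lem:double} we obtain the following rule. \emph{If $b$ has a $(+1)$-meridian, the upper resolution of a double point of $(j,b)$ is $\approx$-equivalent to the lower resolution with $b$ stabilized once, with either sign.}

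Let $J$ be a component with a $(+1)$-meridian. By Lemma~\ref{lem:words}(3), $J$ and $S_+S_-J$ are the two resolutions of a double point of $J$ with itself. The meridian can be moved to either branch, so either branch may play the role of $b$. The two choices give
\[
J\approx S_\pm S_+S_-J\qquad\text{and}\qquad S_+S_-J\approx S_\pm J .
\]
These relations hold for all such $J$. Hence
\[
J\approx S_+S_-(S_+J)\approx S_-(S_+J)\approx S_\pm J,
\]
and $\mZ_1$ is available. Combining it with $\mT_1$ gives $\mD_1$.
\end{proof}

\begin{lemma}\label{lem:erase}
Let $K$ be any Legendrian knot disjoint from a diagram. Adding $K^-$ together with a $(+1)$-meridian of $K$ is an available move.
\end{lemma}

\begin{proof}
Use $\mC_0$ to create a small copy of $\bB_0$ whose $(-1)$-component shares an arc with $K$. By Lemma~\ref{lem:words}(2), the other component is a meridian of it. Apply Lemma~\ref{lem:bulb}, with $n=1$, to the two complementary arcs.
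\end{proof}

\begin{proposition}\label{prop:available}
The moves $\mC_k$ for $k\le2$, and $\mD_n$ and $\mZ_n$ for $1\le n\le3$, are available.
\end{proposition}

\begin{proof}
Suppose that one arc is erased from both sides of an available move in~\eqref{eq:moves}. We claim that the resulting move is available. Choose a Legendrian knot that meets the rectangle exactly in the missing arc. Add it by Lemma~\ref{lem:erase}, with its meridian outside the rectangle. Perform the original move, and remove the knot and its meridian by the same lemma. This proves the claim.

Erasing $j$ from $\mT_3$ gives $\mZ_3$. Together with $\mT_3$ this gives $\mD_3$. The other moves arise by erasing strands of $b$.
\end{proof}

\section{Localizing cancelling pairs and handle slides}\label{sec:local}

Let $K$ be a Legendrian knot with a short horizontal arc $\beta$, and let $k\in\{1,2\}$. We say that a diagram $\bL$ \emph{follows $K$ with $k$ strands} if, in a thin neighborhood of $K$, it consists of the $k$-copy of $K\setminus\beta$ and a tangle $P$ near $\beta$. We allow $P$ to involve one more strand $j$ that runs horizontally above $\beta$. Such a strand stays above everything in this section and is not counted in the words.

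\begin{proposition}\label{prop:shrink}
Suppose that $\bL$ follows $K$ with $k$ strands. Remove the $k$-copy of $K\setminus\beta$ and add the single knot $K^-$. In place of its arc $\beta$, insert the tangle
\begin{equation}\label{eq:gadget}
\lc_1\xc_2\cdot\lc_3\xc_2\xc_1\cdot P\cdot\xc_1\xc_2\rc_3\cdot\xc_2\rc_1 .
\end{equation}
Here the unknot $m$ that starts at $\lc_1$ has coefficient $(+1)$. The unknot $u$ that starts at $\lc_3$ stands for a $k$-copy, and $P$ sits on its top arc. The new diagram is $\approx$-equivalent to $\bL$.
\end{proposition}

Thus $m$ is a meridian of $K$. The unknot $u$ is a meridian of type $M'$ around two adjacent strands, namely the top arc of $m$ and $K$. The strands that followed $K$ now follow $u$.

\begin{proof}
We treat the $k$-copy as a single strand. Apply $\mC_k$ to it just to the right of $P$, and call the new components $d^-$ and $m^+$. By Lemma~\ref{lem:words}(2), the knot $d$ begins with the word $\lc_1\xc_2$ and ends with $\xc_2\rc_1$. In between, the $k$-copy runs between the two arcs of $d$, and $m$ encircles the $k$-copy and the top arc of $d$.

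Slide the end $\xc_2\rc_1$ along $K$ until it arrives just to the left of $P$. The bottom arc of $d$ now runs along $K\setminus\beta$. The top arc of $d$ and the $k$-copy form the $(k+1)$-copy of a parallel arc $\gamma_0$, and $m$ is a meridian of this cable.

Since $k+1\le3$, Lemma~\ref{lem:bulb} and Proposition~\ref{prop:available} let us replace $\gamma_0$ by any arc with the same ends. We choose the following short arc $\gamma_1$. It starts to the right of $P$, turns downwards in a right cusp, and crosses the bottom arc of $d$. It then passes below $P$ and returns symmetrically on the left. We put the meridian $m$ on the part below $P$.

The diagram near $\beta$ is now $w\,P\,\overline w$, inserted in the single strand $d$, with
\[
w=\underbrace{\lc_1\lc_3\xc_2}_{\text{cusp of }\gamma_1}\cdot\underbrace{\xc_4\xc_3}_{d\text{ crosses }\gamma_1}\cdot\underbrace{\xc_2\rc_1}_{\text{end of }\gamma_1}\cdot\underbrace{\lc_2\xc_3\xc_4}_{\text{left half of }m}.
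\]
The moves (III), (II) and (I), in this order, simplify the first three factors:
\[
\lc_1\lc_3\xc_2\xc_4\xc_3\xc_2\rc_1=\lc_1\lc_3\xc_4\xc_3\xc_2\xc_3\rc_1=\lc_1\lc_4\xc_2\xc_3\rc_1=\lc_2(\lc_1\xc_2\rc_1)\xc_1=\lc_2\xc_1 .
\]
Applying (II) to the cusp of $m$, then (III), and then (II) again, we get
\[
w=\lc_2\xc_1\,(\lc_1\xc_2\xc_1)\,\xc_3\xc_4
=\lc_1\lc_4\xc_3\xc_2\xc_3\xc_4\xc_1
=\lc_1\xc_2\,\lc_4\xc_3\xc_4\,\xc_2\xc_1
=\lc_1\xc_2\,\lc_3\xc_2\xc_1 .
\]
These isotopies do not move $P$. The result is~\eqref{eq:gadget}, with $d$ as the new copy of $K$.
\end{proof}

\begin{proposition}\label{prop:local}
If $\bL\sim\bL'$, then $\bL\approx\bL'$.
\end{proposition}

\begin{proof}
We check the two generators in Lemma~\ref{lem:plus}.

\emph{Cancelling pairs.} A cancelling pair along $K$ follows $K$ with two strands, and $P$ is trivial. Assume that the upper component has coefficient $(+1)$. Proposition~\ref{prop:shrink} replaces the pair by $K^-\cup m^+$ and a cancelling pair along $u$, in the same order. Since $u$ is a meridian of two parallel strands, Lemma~\ref{lem:words}(1) and $\mC_2$ remove this pair. Lemma~\ref{lem:erase} then removes $K^-\cup m^+$.

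\emph{Handle slides.} Consider a slide of $j$ over $K^+$. Before the slide, the diagram follows $K$ with one strand and $P$ is trivial. Afterwards it follows $K$ with two strands, and $P$ is the word~\eqref{eq:slide}. Apply Proposition~\ref{prop:shrink} to both diagrams. The results contain the same link $K^-\cup m^+$, and they differ by the slide of $j$ over the top of $u^+$. As $u$ is a meridian of type $M'$ around two strands, Lemma~\ref{lem:dip} identifies this slide with $\mD_2$, which is available.
\end{proof}

\section{Proof of the local contact Kirby theorem}\label{sec:proof}

It remains to check that the twist move preserves the contact manifold. This follows from~\cite{DG09}, but we need a more precise statement for Corollary~\ref{cor:kirby}.

\begin{lemma}\label{lem:valid}
The move $\mT$ is a composition of Legendrian isotopies, handle slides, and one insertion and one removal of a split copy of $\bB_1$.
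\end{lemma}

\begin{proof}
By Lemma~\ref{lem:dip}, the move $\mD_3$ is a handle slide. So we only have to produce the zigzag on the cable $b$. Insert $\bB_1$ below $b$, and slide $b$ over its top component $v^+$. This is an isotopy of the cable in the surgered manifold, so by Lemma~\ref{lem:isotopy} it is a sequence of handle slides of the three strands.

If we disregard $\bB_1$, formula~\eqref{eq:slide} shows that $b$ has been joined to a copy of $v$ by one crossing. For the standard unknot in place of $v$, this would be a Reidemeister move (I). Since $v$ is stabilized once, $b$ has gained one zigzag. We obtain the required sign by using either $\bB_1$ or its mirror image.

Now shrink $\bB_1$ towards a point not on $b$. It passes through $b$ finitely many times. By Lemmas~\ref{lem:double} and~\ref{lem:dip}, each passage is a handle slide over the meridian of $b$. Finally remove $\bB_1$.
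\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:links}]
Theorem~\ref{thm:main} is the case of Theorem~\ref{thm:links} in which the links are empty. The move $\mC$ is a cancelling pair, the $\bB_i$ are sphere diagrams, and $\mT$ is covered by Lemma~\ref{lem:valid}. So all four moves preserve the contact manifold together with the Legendrian link in it.

Conversely, suppose that a contactomorphism $S^3(\bL_1)\to S^3(\bL_2)$ takes $J_1$ to $J_2$. By Proposition~\ref{prop:transfer},
\[
\bL_1\cup J_1\sim\bY\sqcup(\bL_2\cup J_2)
\]
for a sphere diagram $\bY$. By Lemma~\ref{lem:B}, there are split unions $\bY_1$ and $\bY_2$ of copies of $\bB_1$ and $\bB_2$ with $\bY_1\sqcup\bY\sim\bY_2$. Proposition~\ref{prop:local} now gives
\[
\bL_1\cup J_1\ \approx\ \bY_1\sqcup(\bL_1\cup J_1)\ \approx\ \bY_2\sqcup(\bL_2\cup J_2)\ \approx\ \bL_2\cup J_2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kirby}]
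By Lemma~\ref{lem:split}, handle slides turn the pair created by $\mC$ into a split copy of $\bB_0$ and restore the rest of the diagram. With Lemma~\ref{lem:valid} and Theorem~\ref{thm:main}, this proves the first claim.

The triple $(n_+,n_-,\sigma)$ is invariant under handle slides and additive under split union. Its values on $\bB_0,\bB_1,\bB_2$ are
\begin{equation}\label{eq:vectors}
(1,1,0),\qquad(1,2,-1),\qquad(2,12,-6).
\end{equation}
These vectors are linearly independent, so two diagrams cannot suffice.
\end{proof}

\section{Minimality of the set of moves}\label{sec:min}

Let $t(\bL)\in\Z/2$ be the trace of the linking matrix $Q_{\bL}$ modulo $2$, and put
\[
\varphi(\bL)=(n_+,n_-,\sigma,t)\in\Z^3\oplus\Z/2 .
\]
The first three entries are used in~\cite[Section~16]{KSV26} to compare specific moves. Here we need all four, and we must control them for an arbitrary local move.

\begin{lemma}\label{lem:constant}
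The change of $\varphi$ under a local move depends only on the move, and not on the diagram to which it is applied.
\end{lemma}

\begin{proof}
The claim is clear for $n_\pm$, since the arcs join the same endpoints on both sides. Two distinct components cross an even number of times. The formula for $\tb$ in terms of the front therefore gives
\[
t\equiv n_++n_-+\#\{\text{crossings}\}+\tfrac12\#\{\text{cusps}\}\pmod 2,
\]
and the claim follows for $t$.

For the signature, let $\mathcal T$ and $\mathcal T'$ be the two tangles. Orient their closed components, and orient their $k$ arcs in the same way. Let $A$ be the linking matrix of the closed components of $\mathcal T$. Let $B$ be the matrix of linking numbers of the arcs with the closed components. Let $E$ be the symmetric $k\times k$ matrix whose off-diagonal entries are half the signed numbers of crossings between two arcs. Its diagonal entries are the writhes of the arcs minus half their numbers of cusps. A diagram $\bL$ containing $\mathcal T$ has
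\[
Q_{\bL}=\begin{pmatrix}A&B^T\Pi\\ \Pi^TB&\Pi^TE\Pi+\Omega\end{pmatrix}.
\]
Here $\Pi$ records, with signs, which arcs lie on which of the other components. Both $\Pi$ and $\Omega$ are unchanged by the move.

Over $\Q$, define
\[
V=\{y\in\Q^k: B^Ty\in\operatorname{im}A\},\qquad \kappa(y)=y^TEy-x^TAx\quad\text{for } y\in V,\ Ax=B^Ty,
\]
and let $\nu=\dim(\ker A\cap\ker B)$. Split off the nondegenerate part of $A$ from $Q_{\bL}$. The subspace $\ker A$ is isotropic, and the vectors of the second block orthogonal to it form $\Pi^{-1}V$. Splitting off hyperbolic planes, we find
\begin{equation}\label{eq:sig}
\sigma(\bL)=\sigma(A)+\sigma\bigl((\Pi^*\kappa+\Omega)|_{\Pi^{-1}V}\bigr).
\end{equation}
Define $A',V',\kappa',\nu'$ from $\mathcal T'$. It suffices to prove that $V=V'$ and $\kappa=\kappa'$, for then $\sigma$ changes by $\sigma(A')-\sigma(A)$.

Close up each arc to a component of its own. Outside the rectangle, add further components with an invertible diagonal linking matrix. Linking numbers can be chosen freely there. So can framings, by stabilizations and connected sums with the trefoil with $\tb=1$. Eliminating the added components changes $\Omega$ by an arbitrary sum of matrices $cc^T/a$, with $c\in\Z^k$ and $a\in\Z\setminus\{0\}$. In this way $\Pi$ becomes the identity and $\Omega$ becomes any prescribed rational symmetric matrix.

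The same splitting as above shows that the nullity of $Q_{\bL}$ is $\nu+\nul\bigl((\kappa+\Omega)|_V\bigr)$. This nullity is the first Betti number of the surgered manifold, which the move preserves. Hence
\[
\nu+\nul\bigl((\kappa+\Omega)|_V\bigr)=\nu'+\nul\bigl((\kappa'+\Omega)|_{V'}\bigr)
\]
for all rational symmetric $\Omega$. A generic $\Omega$ gives $\nu=\nu'$. Maximizing both sides gives $\dim V=\dim V'$. It follows that $\Omega|_V=-\kappa$ implies $\Omega|_{V'}=-\kappa'$. If some $y\in V'$ were not in $V$, we could change $\Omega(y,y)$ without changing $\Omega|_V$, a contradiction. So $V=V'$ and $\kappa=\kappa'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
Suppose that $r$ local moves form a complete set. Every sphere diagram is then connected to the empty diagram. By Lemma~\ref{lem:constant}, the values of $\varphi$ on all sphere diagrams lie in a subgroup $G\subset\Z^3\oplus\Z/2$ generated by $r$ elements. By~\eqref{eq:vectors}, $G$ has rank three.

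Let $\bB_0'$ be obtained from $\bB_0$ by stabilizing its $(-1)$-component once. This is the move $\mZ_1$, so $\bB_0'$ is a sphere diagram. We have $\varphi(\bB_0)=(1,1,0,0)$ and $\varphi(\bB_0')=(1,1,0,1)$, so $G$ contains the element of order two. Thus $G\cong\Z^3\oplus\Z/2$, and $r\ge4$.
\end{proof}

\end{document}
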